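\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Large Deviations for 2D Coulomb Gas\\ without Growth Assumption on the Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

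\begin{document}
\maketitle

\begin{abstract}
We prove that the empirical measure of a Coulomb gas on the line or in the plane satisfies a large deviation principle on the Riemann sphere as soon as the gas is well defined. The potential may be any Borel function which is locally bounded from below. The rate function is explicit, and makes sense even when the weighted logarithmic energy is unbounded from below. A deterministic fraction of the particles may escape to infinity. We deduce a necessary and sufficient growth condition for the large deviation principle to hold in the usual weak topology. The local lower bound on the potential cannot be dropped, even near a single point.
\end{abstract}

\section{Introduction and statement of the result}

Fix $\beta>0$ and a positive Borel measure $\lambda$ on $\C$, with support $\Delta$, such that for some $C_0,\alpha>0$
\begin{equation}\label{frostman}
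\lambda\big(B(x,r)\big)\leq C_0\,r^\alpha,\qquad x\in\C,\quad 0<r\leq1,
\end{equation}
where $B(x,r)$ is the open disc. The main examples are the Lebesgue measures of $\R$ and $\C$. Their restrictions to arbitrary Borel sets are allowed as well. The Coulomb gas in a potential $V:\Delta\to\R\cup\{+\infty\}$ is the probability measure
\begin{equation}\label{density}
d\p_N=\frac1{Z_N}\prod_{1\leq i<j\leq N}|x_i-x_j|^\beta\prod_{i=1}^Ne^{-NV(x_i)}d\lambda(x_i)
\end{equation}
on $\Delta^N$. This definition requires that
\begin{equation}\label{ZN}
0<Z_N<+\infty\qquad\text{for all large }N.
\end{equation}
We study the large deviations of the empirical measure $\mu^N=\frac1N\sum_{i=1}^N\delta_{x_i}$. Spaces $\M_1(\cdot)$ of probability measures always carry the weak topology, and every large deviation principle (LDP) below has speed $N^2$.

Suppose first that $\lambda$ is the Lebesgue measure of $\R$ or $\C$ and that $V$ is continuous. The classical result, which goes back to Ben Arous and Guionnet \cite{BAG} (see also \cite{HP,AGZ}), is that for a strongly confining $V$ the sequence $(\mu^N)_N$ satisfies an LDP on $\M_1(\Delta)$ with rate function $I_V-\min I_V$, where
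\begin{equation}\label{IV}
I_V(\mu)=\iint\Big(\frac\beta2\log\frac1{|x-y|}+\frac12V(x)+\frac12V(y)\Big)d\mu(x)d\mu(y).
\end{equation}
Using the compactification of \cite{HK}, Hardy \cite[Theorem 1.1]{H} extended this to the potentials such that
\begin{equation}\label{weakgrowth}
\liminf_{|x|\to\infty}\big\{V(x)-\beta'\log|x|\big\}>-\infty\qquad\text{for some }\beta'>1,\ \beta'\geq\beta,
\end{equation}
and asked about more general supports and less regular potentials. Bloom, Levenberg and Wielonsky \cite{BLW} then treated lower semi-continuous potentials on closed sets, under Bernstein--Markov hypotheses. General interactions and temperatures were considered by Dupuis, Laschos and Ramanan \cite{DLR} and by Garc\'ia-Zelada \cite{GZ}. Berman \cite{B2} studied the role of the reference measure, and Wang and Zeng \cite{WZ} recently dealt with varying potentials having boundary singularities. To our knowledge, all the available LDPs for \eqref{density} require $V(x)-\beta\log|x|$ to be bounded from below at infinity, which makes the integrand in \eqref{IV} bounded from below. They also require some regularity of the pair $(V,\lambda)$.

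We remove both requirements. Apart from \eqref{ZN}, our only assumption on the potential is that
\begin{equation}\label{locbdd}
V\text{ is Borel, and bounded from below on bounded sets.}
\end{equation}
This holds for every continuous or lower semi-continuous $V$.

In this generality $\inf I_V$ may be $-\infty$ and particles may escape to infinity. We thus work on the Riemann sphere $\s=\C\cup\{\infty\}$, and describe the limit by an obstacle problem. Put $\ell(x)=\frac12\log(1+|x|^2)$. Let $\LL$ be the class of subharmonic functions $u\not\equiv-\infty$ on $\C$ such that $u-\ell$ is bounded from above. The Riesz measure of such a function, normalized so that $\log|x|$ corresponds to $\delta_0$, has mass at most one. Set
\[
\LL_V=\big\{u\in\LL:\ \beta u\leq V\ \ \lambda\text{-a.e.}\big\}.
\]
If $\LL_V$ is not empty, it has a largest element $\phi_V$, which is locally bounded (Lemma \ref{envelope}). We then let $\mu^*_V\in\M_1(\s)$ be the Riesz measure of $\phi_V$, completed by an atom at $\infty$ which carries the missing mass. If $\LL_V$ is empty we put $\mu_V^*=\delta_\infty$. For a signed measure $\nu$ on $\s$, let
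\[
D(\nu)=\sup_{g\in C^\infty(\s)}\Big\{2\int g\,d\nu-\frac1{2\pi}\int_\C|\nabla g|^2\Big\}\in[0,+\infty].
\]
This extends the logarithmic energy of measures of total mass zero. Next, for $x\in\C$ let
\[
\widetilde V(x)=\sup\big\{u(x):\ u\text{ is subharmonic and }u\leq V\ \lambda\text{-a.e. in some neighborhood of }x\big\}.
\]
Then $\widetilde V\geq\beta\phi_V$, and $\widetilde V=+\infty$ off $\Delta$. In the setting of \cite{H} one simply has $\widetilde V=V$ on $\Delta$, see Corollary \ref{classical}. The rate function is
\begin{equation}\label{J}
J_V(\mu)=\frac\beta2\,D(\mu-\mu_V^*)+\int_\C\big(\widetilde V-\beta\phi_V\big)d\mu,\qquad\mu\in\M_1(\s).
\end{equation}
When $\mu_V^*=\delta_\infty$, this is understood as $0$ at $\delta_\infty$ and $+\infty$ elsewhere.

\begin{theorem}\label{main}
Assume \eqref{frostman}, \eqref{ZN} and \eqref{locbdd}.
\begin{itemize}
\item[{\rm(a)}] $J_V$ has compact level sets, and is strictly convex where it is finite. If $J_V(\mu)<+\infty$, then $\mu(\C\setminus\Delta)=0$ and $\mu(\{\infty\})=\mu^*_V(\{\infty\})$.
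\item[{\rm(b)}] $\mu_V^*$ is the unique zero of $J_V$, and $\mu^N\to\mu_V^*$ in $\M_1(\s)$ almost surely, for any coupling of the $\p_N$'s.
\item[{\rm(c)}] If $\F\subset\M_1(\s)$ is closed, then
\[
\limsup_{N\to\infty}\frac1{N^2}\log\p_N\big(\mu^N\in\F\big)\leq-\inf_{\F}J_V.
\]
\item[{\rm(d)}] If $\mathcal O\subset\M_1(\s)$ is open, then
\[
\liminf_{N\to\infty}\frac1{N^2}\log\p_N\big(\mu^N\in\mathcal O\big)\geq-\inf_{\mathcal O}J_V.
\]
\end{itemize}
\end{theorem}

From this we obtain the optimal replacement for \eqref{weakgrowth}.

\begin{corollary}\label{optimal}
Under the assumptions of Theorem \ref{main}, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $(\mu^N)_N$ satisfies an LDP on $\M_1(\Delta)$.
\item[{\rm(ii)}] $\mu_V^*(\{\infty\})=0$.
\item[{\rm(iii)}] There exist $\tau\in\M_1(\C)$ and $C\in\R$ such that
\[
V(x)\geq\beta\int\log\frac{|x-y|}{\sqrt{1+|y|^2}}\,d\tau(y)-C\qquad\text{for $\lambda$-a.e. }x.
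\]
\end{itemize}
In this case the rate function is $J_V$, and it is good. These conditions hold whenever
\begin{equation}\label{critical}
\liminf_{|x|\to\infty}\frac{V(x)}{\beta\log|x|}\geq1.
\end{equation}
\end{corollary}

Under weak confinement $J_V$ takes its familiar form, so that \cite[Theorem 1.1]{H} is a special case of the above.

\begin{corollary}\label{classical}
Under the assumptions of Theorem \ref{main}:
\begin{itemize}
\item[{\rm(a)}] If $V-\beta\ell$ is bounded from below, then $J_V=I_{\widetilde V}-\min I_{\widetilde V}$ on $\M_1(\Delta)$.
\item[{\rm(b)}] If $\lambda$ is the Lebesgue measure of $\R$ or $\C$ and $V$ is continuous, then $\widetilde V=V$ on $\Delta$.
\end{itemize}
\end{corollary}

Part (a) also answers the question of \cite[Section 3.1]{H} for all reference measures satisfying \eqref{frostman}: the LDP holds on any support and for any weakly confining potential, provided $V$ is replaced by $\widetilde V$ in the rate function. The next two examples show what can happen beyond \eqref{weakgrowth}.

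\begin{example}\textbf{(Energy unbounded from below)}
Let $\lambda$ be the Lebesgue measure of $\C$, let $\beta>2$, and take $V=\beta\ell-\beta(1+\ell)^\gamma$ with $0<\gamma<1$. Since $|x-y|\leq e^{\ell(x)+\ell(y)}$, condition \eqref{ZN} holds, and so does \eqref{critical}. Being a convex increasing function of $\ell$, the potential is subharmonic. Hence $\beta\phi_V=V$ and
\[
J_V(\mu)=\frac\beta2D(\mu-\mu_V^*),\qquad \mu_V^*\big(|x|>r\big)\sim\gamma(\log r)^{\gamma-1}\quad\text{as }r\to\infty.
\]
Now spread the mass $(\log R)^{\gamma-1}$ uniformly on the circle $|x|=R$, and the remaining mass uniformly on the unit circle. This measure has energy $I_V=-\frac\beta2(\log R)^{2\gamma-1}+O(1)$. So for $\gamma>1/2$ the LDP holds on $\M_1(\C)$ although $\inf I_V=-\infty$.
\end{example}

\begin{example}\textbf{(Loss of mass)}
Let $d\lambda=e^{-x^2}dx$ on $\R$ and $V=m\beta\ell$ with $0\leq m\leq1$. The Phragm\'en--Lindel\"of principle in each half-plane gives $\phi_V(x)=m\log\max(|x+i|,|x-i|)$, so that
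\[
\mu_V^*=m\,\frac{dx}{\pi(1+x^2)}+(1-m)\,\delta_\infty.
\]
Mass can also be lost when $\lambda$ is the Lebesgue measure and $V$ is continuous, see Proposition \ref{loss}.
\end{example}

\begin{remark}\textbf{(Method and related ideas)}
The usual proofs estimate $Z_N\p_N(\mu^N\in\cdot)$ and $Z_N$ separately at the scale $N^2$. This is not possible here, since $N^{-2}\log Z_N$ may diverge. We prove instead that $\mu^N\to\mu_V^*$ for every $V$, without any rate. Applied to the perturbations $V-f$, this determines the limiting logarithmic Laplace transform, and hence the LDP. The convergence comes from the law of one particle given the others: it yields a lower bound for the potential of $\mu^N$ at each particle, which a maximum principle propagates to the plane.

Several ingredients have a history. Envelopes and the G\"artner--Ellis theorem are used for determinantal processes by Berman \cite{B1}, and almost everywhere envelopes are studied by Guedj, Lu and Zeriahi \cite{GLZ}. For regular confining potentials, one-particle conditioning is combined with maximum principles by Ameur \cite{A} and Thoma \cite{T}. The regularization \eqref{vN} is a form of Kiselman's attenuation of singularities \cite{K}, and \eqref{BM} is an estimate of Brezis--Merle type \cite{BM}. Finally, the closest result of infinite energy that we know is due to B{\l}ocki and Darvas \cite{BD}. On the sphere, their theorem on Bergman measures gives the convergence of the mean empirical measure when $\beta=2$ and $V/\beta$ is the potential of a probability measure which does not charge polar sets.
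\end{remark}

Section \ref{prelim} collects some potential theory and Section \ref{onepart} contains the one-particle estimate. We prove the convergence of $\mu^N$ in Section \ref{LLNsec}, study $J_V$ in Section \ref{ratesec}, and conclude in Section \ref{proofsec}. Section \ref{sharp} shows that condition (iii) is not automatic, and that the lower bound in \eqref{locbdd} cannot be dropped.

\section{Proof of Theorem \ref{main}}

In this section we assume \eqref{frostman}, \eqref{ZN} and \eqref{locbdd}, and we set $V=+\infty$ off $\Delta$. We write $Q=V/\beta$, $\widetilde Q=\widetilde V/\beta$, $\phi=\phi_V$ and $\mu^*=\mu_V^*$, and we let $\sigma$ be the restriction of $\mu^*$ to $\C$. For classical potential theory we refer to \cite{L,R}.

\subsection{Potentials on the sphere}\label{prelim}

For $x,y\in\C$ put $k(x,y)=\log|x-y|-\ell(y)$ and $k(x,\infty)=0$. In terms of the chordal distance $[x,y]=|x-y|e^{-\ell(x)-\ell(y)}\leq\min(1,|x-y|)$, which extends continuously to $\s$,
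\[
k(x,y)=\ell(x)+\log[x,y]\leq\ell(x).
\]
For a finite positive measure $\mu$ on $\s$, let
\[
u_\mu(x)=\int k(x,y)\,d\mu(y),\qquad x\in\C.
\]
This function is subharmonic, its Riesz measure is $\mu|_\C$, and $u_\mu\leq\mu(\s)\ell$. By the Riesz decomposition, $\LL$ consists exactly of the functions $u_\mu+a$ with $\mu\in\M_1(\s)$ and $a\in\R$. If $M_ru(x)$ denotes the mean of $u$ on the circle $\partial B(x,r)$, then
\begin{equation}\label{jensen}
M_ru_\mu(x)=\int_\C\big\{\log\max(|x-y|,r)-\ell(y)\big\}d\mu(y),\qquad
M_ru_\mu(x)-u_\mu(x)=\int_0^r\mu\big(B(x,t)\big)\frac{dt}t.
\end{equation}
By dominated convergence,
\begin{equation}\label{slope}
\lim_{s\to\infty}\frac{M_su_\mu(0)}{\log s}=\mu(\C).
\end{equation}
Moreover $k(x,y)\geq k(|x|,|y|)$, and $\int_R^{2R}k(t,|y|)dt$ is a bounded function of $y\in\s$. Hence for each $R\geq1$ there is $C_R$ such that, for every $\mu\in\M_1(\s)$,
\begin{equation}\label{circle}
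u_\mu\geq-C_R\quad\text{on some circle }|x|=t\text{ with }t\in[R,2R].
\end{equation}

Condition \eqref{frostman} implies that $\int e^{-3\ell}d\lambda<\infty$, that $\lambda$ does not charge polar sets, and that $y\mapsto\int_Ek(x,y)d\lambda(x)$ is continuous on $\s$ for every bounded Borel set $E$. Let $\mathcal E$ be the family of bounded Borel sets of positive $\lambda$-measure on which $Q$ is bounded. It is not empty, since $Z_N>0$. For $\mu\in\M_1(\s)$ we define
\begin{equation}\label{cmu}
c(\mu)=\operatorname*{ess\,sup}_\lambda\,(u_\mu-Q)=\sup_{E\in\mathcal E}\frac1{\lambda(E)}\int_E(u_\mu-Q)\,d\lambda\in(-\infty,+\infty].
\end{equation}
Each of these averages is a continuous function of $\mu$. If $c(\mu)$ is finite, then $u_\mu-c(\mu)\in\LL_V$.

\begin{lemma}\label{envelope}
If $\LL_V$ is not empty, then it has a largest element $\phi$, and $\phi$ is locally bounded.
\end{lemma}

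\begin{proof}
If $u_\mu+a\in\LL_V$, then integration over a fixed $E\in\mathcal E$ bounds $a$ from above, uniformly in $\mu$. So all members of $\LL_V$ lie below one function $\ell+C$, and the upper semi-continuous regularization $\phi$ of their supremum belongs to $\LL$. By Choquet's lemma and the Brelot--Cartan theorem, $\phi$ coincides outside a polar set with the supremum of countably many members of $\LL_V$. Thus $\phi\in\LL_V$.

Given $R\geq1$, use \eqref{circle} and \eqref{locbdd} to find $t\geq R$ and $L$ such that $\phi\geq-L$ on $\partial B(0,t)$ and $Q\geq-L$ on $B(0,t)$. The function equal to $\max(\phi,-L)$ in $B(0,t)$ and to $\phi$ elsewhere is subharmonic by the gluing theorem, so it belongs to $\LL_V$. Therefore $\phi\geq-L$ on $B(0,t)$.
\end{proof}

We turn to the energy $D$. Equip the Sobolev space $H^1(\s)$, modulo constants, with the inner product $(g,h)=\frac1{2\pi}\int_\C\nabla g\cdot\nabla h$. Then $D(\nu)<\infty$ if and only if there is $G_\nu\in H^1(\s)$ with $\int g\,d\nu=(G_\nu,g)$ for all $g\in C^\infty(\s)$, and in this case $D(\nu)=(G_\nu,G_\nu)$. We write $D(\nu,\nu')=(G_\nu,G_{\nu'})$. Clearly $D$ is weakly lower semi-continuous and vanishes only at $\nu=0$. The indicator function of a point is a bounded pointwise limit of smooth functions $g_n$ with $(g_n,g_n)\to0$, so
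\begin{equation}\label{noatom}
D(\nu)<\infty\quad\Longrightarrow\quad\nu(\{\infty\})=\nu(\C)=0.
\end{equation}
The uniform probability measure $\omega$ of $\s$ satisfies $u_\omega=\ell-\frac12$. The classical expression of the energy as a Dirichlet integral reads
\begin{equation}\label{energy}
\iint\log\frac1{[x,y]}\,d\mu(x)d\mu(y)=D(\mu-\omega)+\frac12,\qquad\mu\in\M_1(\s).
\end{equation}

Let $\B$ be the set of bounded functions on $\C$ of the form $a(u-v)$, where $a>0$ and $u,v\in\LL$ are finite everywhere. Since $\LL$ is convex and stable under maxima, $\B$ is a vector space which is stable under maxima. It contains each $f\in C^\infty(\s)$, because $\ell+\eps f\in\LL$ for small $\eps$.

\begin{lemma}\label{pairing}\
\begin{itemize}
\item[{\rm(a)}] Let $\mu,\mu'\in\M_1(\s)$ be such that $u_\mu,u_{\mu'}$ are finite and $h=u_\mu-u_{\mu'}$ is bounded. Then $D(\mu-\mu')<\infty$, and $\int_\C h\,d\nu=-D(\mu-\mu',\nu)$ whenever $D(\nu)<\infty$.
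\item[{\rm(b)}] Let $\nu_n\to\nu$ in $\M_1(\s)$, with $\sup_nD(\nu_n-\nu')<\infty$ for some $\nu'\in\M_1(\s)$. Then $\int_\C h\,d\nu_n\to\int_\C h\,d\nu$ for all $h\in\B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The distributional Laplacian of $h$ on $\s$ is $2\pi(\mu-\mu')$. Let $P_\eps$ be the convolution on $\s$ with a smooth nonnegative radial kernel of mass one and range $\eps$. It commutes with the Laplacian, so $h_\eps=P_\eps h$ satisfies
\[
(h_\eps,h_\eps)=-\int P_\eps h_\eps\,d(\mu-\mu')\leq2\sup|h|.
\]
Hence $h\in H^1(\s)$, $h_\eps\to h$ weakly in $H^1(\s)$, and $G_{\mu-\mu'}=-h$. Also $h_\eps\to h$ boundedly at every point of $\C$, since the means of $u_\mu-\ell$ and $u_{\mu'}-\ell$ on small spherical circles converge to the value at the center (by rotation, this reduces to \eqref{jensen} at $x=0$). By \eqref{noatom},
\[
\int_\C h\,d\nu=\lim_{\eps\to0}\int h_\eps\,d\nu=\lim_{\eps\to0}(G_\nu,h_\eps)=(G_\nu,h).
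\]

(b) By lower semi-continuity $D(\nu-\nu')<\infty$. So the sequence $G_{\nu_n-\nu}$ is bounded, and it converges weakly to $0$ because smooth functions are dense. Now apply (a) and \eqref{noatom}.
\end{proof}

\subsection{A one-particle estimate}\label{onepart}

We call \emph{minorant} a pair $(v,f)$, where $v\in\LL$ is locally bounded, $f:\C\to\R$ is continuous, and $v+f\leq Q$ $\lambda$-a.e. Fix such a pair. The Riesz measure $\tau$ of $v$ has no atoms. Put $\eta=\alpha/(2\beta)$ and
\begin{equation}\label{vN}
v_N(x)=v(x)+\int_0^1\min\Big\{\tau\big(B(x,t)\big),\frac\eta N\Big\}\frac{dt}t.
\end{equation}
The function
\[
r_N(x)=\sup\big\{r\in(0,1]:\ \tau(B(x,r))\leq\eta/N\big\}
\]
is positive and $1$-Lipschitz, and \eqref{jensen} gives
\begin{equation}\label{vN2}
v_N(x)=M_{r_N(x)}v(x)+\frac\eta N\log\frac1{r_N(x)}.
\end{equation}
Given a configuration $x_1,\dots,x_N$, we write
\[
U_i(x)=\frac1N\sum_{j\neq i}k(x,x_j).
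\]

\begin{proposition}\label{oneparticle}
The following holds almost surely. If $\mu^N\to\mu$ in $\M_1(\s)$ along a subsequence, and if $c<c(\mu)$ is a real number, then for all large $N$ in the subsequence
\begin{equation}\label{key}
U_i(x_i)\geq v_N(x_i)+f(x_i)+c-\frac3{\beta N}\ell(x_i),\qquad i=1,\dots,N.
\end{equation}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{BM}
\int e^{\beta N(v_N-v)-3\ell}\,d\lambda\leq CN.
\end{equation}
Fix $x$ and let $\Phi(r)=\exp\big(\beta N\int_r^1\min\{\tau(B(x,t)),\eta/N\}\,dt/t\big)$. Then $\Phi(1)=1$ and $\Phi(r)\leq r^{-\alpha/2}$, so $-\Phi'(r)\leq\beta N\tau(B(x,r))r^{-1-\alpha/2}$ for a.e. $r$. Thus
\[
e^{\beta N(v_N(x)-v(x))}\leq1+\beta N\int_0^1\tau\big(B(x,r)\big)r^{-1-\alpha/2}dr.
\]
As $\int\tau(B(x,r))d\lambda(x)=\int\lambda(B(y,r))d\tau(y)\leq C_0r^\alpha$, we obtain \eqref{BM}.

Given the other particles, $x_i$ has the density $e^{\beta N(U_i-Q-c_i)}$ with respect to $\lambda$, where
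\[
c_i=\frac1{\beta N}\log\int e^{\beta N(U_i-Q)}d\lambda
\]
is almost surely finite by \eqref{ZN}. The inequality
\begin{equation}\label{key0}
U_i(x_i)\geq Q(x_i)+(v_N-v)(x_i)+c_i-\frac3{\beta N}\ell(x_i)-\frac1{\sqrt N}
\end{equation}
fails only when $x_i$ lies in the set where this density is less than $e^{-\beta\sqrt N}e^{\beta N(v_N-v)-3\ell}$. By \eqref{BM}, this has probability at most $CNe^{-\beta\sqrt N}$. The Borel--Cantelli lemma shows that, almost surely, \eqref{key0} holds for all large $N$ and all $i$. We also have $Q(x_i)\geq v(x_i)+f(x_i)$ almost surely.

It remains to bound $c_i$ from below. Since $U_i\geq u_{\mu^N}-\ell/N$, Jensen's inequality gives for each $E\in\mathcal E$
\[
c_i\geq\frac{\log\lambda(E)}{\beta N}+\frac1{\lambda(E)}\int_E\Big(u_{\mu^N}-Q-\frac\ell N\Big)d\lambda.
\]
By \eqref{cmu}, $\liminf_N\min_ic_i\geq c(\mu)$ along any subsequence for which $\mu^N\to\mu$, and \eqref{key} follows.
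\end{proof}

\subsection{Almost sure convergence of $(\mu^N)_N$}\label{LLNsec}

The next two lemmas are deterministic consequences of \eqref{key}. In their proofs, $N$ is large and runs along a subsequence for which $\mu^N\to\mu$, and the constants $C$ depend neither on $N$ nor on $i$. The first lemma concerns the particles which stay at a finite distance.

\begin{lemma}\label{contact}
Let $(v,f)$ be a minorant. Almost surely, every limit point $\mu$ of $(\mu^N)_N$ with $\mu(\C)>0$ satisfies $c(\mu)<\infty$ and
\[
u_\mu-c(\mu)\geq v+f\qquad\mu\text{-a.e. on }\C.
\]
\end{lemma}

\begin{proof}
Fix a real $c<c(\mu)$ and a continuous function $\chi\geq0$ with compact support in $\C$ and $\int\chi\,d\mu=1$. Let $K$ be a closed disc containing the $1$-neighborhood of this support. The weights $p_i=\chi(x_i)/\sum_j\chi(x_j)$ satisfy $p_i\leq C/N$, and $\nu_N=\sum_ip_i\delta_{x_i}$ converges to $\chi\mu$.

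For $L>0$, the kernel $k_L=\max(k,-L)$ is continuous on $K\times\s$, and
\[
\sum_ip_iU_i(x_i)\leq\iint k_L(x,y)\,d\nu_N(x)d\mu^N(y)+\frac LN.
\]
Letting $N\to\infty$ and then $L\to\infty$, we get
\begin{equation}\label{descent}
\limsup_N\sum_ip_iU_i(x_i)\leq\int u_\mu\,\chi\,d\mu.
\end{equation}

Next, choose $A>0$ with $\eta A\geq\sup_Kv-\inf_Kv$, and put $\rho=e^{-AN}$. For $x$ in the support of $\chi$ we have
\begin{equation}\label{vNrho}
v_N(x)\geq M_\rho v(x).
\end{equation}
Indeed, if $r_N(x)\geq\rho$ this follows from \eqref{vN2} and the monotonicity of circular means. Otherwise \eqref{vN2} gives $v_N(x)\geq v(x)+\eta A\geq\sup_Kv$.

Let $\nu_N'$ be obtained from $\nu_N$ by replacing each $\delta_{x_i}$ by the uniform probability measure on $\partial B(x_i,\rho)$. These measures are carried by $K$ and converge to $\chi\mu$. By superharmonicity,
\[
\iint\log\frac1{|x-y|}\,d\nu_N'(x)d\nu_N'(y)\leq AN\sum_ip_i^2+\sum_ip_i\sum_{j\neq i}p_j\log\frac1{|x_i-x_j|}.
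\]
The first term is bounded. So is the second, because for $p_i>0$ the estimate \eqref{key} yields
\[
\sum_{j\neq i}p_j\log\frac1{|x_i-x_j|}\leq\frac CN\sum_{j\neq i}\log\frac1{[x_i,x_j]}\leq C\big(\ell(x_i)-U_i(x_i)\big)\leq C'.
\]
By \eqref{energy}, $D(\nu'_N-\omega)$ is therefore bounded. For large $L$, the function $v-\ell$ coincides on $K$ with $\max(v,\ell-L)-\ell\in\B$. Lemma \ref{pairing} (b) and \eqref{vNrho} now give
\begin{equation}\label{ascent}
\liminf_N\sum_ip_iv_N(x_i)\geq\lim_N\int v\,d\nu_N'=\int v\,\chi\,d\mu.
\end{equation}

From \eqref{key}, \eqref{descent} and \eqref{ascent} we obtain $\int u_\mu\,\chi\,d\mu\geq\int(v+f+c)\chi\,d\mu$. Since $u_\mu\leq\ell$, and since $\chi$ and $c<c(\mu)$ are arbitrary, the lemma follows.
\end{proof}

The second lemma limits the mass which escapes. It takes the place of a growth assumption.

\begin{lemma}\label{mass}
Assume that $\LL_V$ is not empty. Almost surely, every limit point $\mu$ of $(\mu^N)_N$ satisfies $\mu(\C)\geq\sigma(\C)$.
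\end{lemma}

\begin{proof}
We use \eqref{key} for the minorant $(v,f)=(\phi,0)$, for which $\tau=\sigma$, and for some fixed $c<c(\mu)$. Fix $\eps>0$. Choose $R$ so large that the restriction $\sigma'$ of $\sigma$ to $\{|y|>R\}$ has mass at most $\eta\eps$, and set
\[
\psi=\phi+\frac1\eta u_{\sigma'}.
\]
This function is subharmonic and $\psi\leq(1+\eps)\ell+C$. Put $r_i=r_N(x_i)$ and $\Gamma_i=\partial B(x_i,r_i/2)$, and let
\[
U(x)=\frac1N\sum_{j=1}^N\big\{\log\max(|x-x_j|,r_j/2)-\ell(x_j)\big\}.
\]
The function $U$ is continuous, harmonic off the circles $\Gamma_i$, and $U\geq u_{\mu^N}$.

\emph{Step 1: a lower bound on the circles.} Let $x\in\Gamma_i$. Since $r_N$ is $1$-Lipschitz,
\[
|x_i-x_j|\leq\frac{r_i}2+|x-x_j|\leq\frac{r_j}2+\frac{|x_i-x_j|}2+|x-x_j|,
\]
so that $|x_i-x_j|\leq4\max(|x-x_j|,r_j/2)$. Hence
\begin{equation}\label{m1}
U(x)\geq U_i(x_i)+\frac1N\log r_i-\frac1N\ell(x_i)-\log4.
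\end{equation}
We have $|x-y|\leq2\max(|x_i-y|,r_i)$ for all $y\in\C$, so by \eqref{jensen} and \eqref{vN2},
\begin{equation}\label{m2}
v_N(x_i)\geq M_{r_i}\phi(x_i)\geq\phi(x)-\log2.
\end{equation}
It remains to control $\log r_i$. If $r_i<1/2$, then $\sigma(B(x,2r_i))\geq\sigma(B(x_i,3r_i/2))>\eta/N$. Therefore, in all cases,
\[
\frac\eta N\log\frac1{2r_i}\leq\int\log^+\frac1{|x-y|}\,d\sigma(y).
\]
The contribution of $\{|y|\leq R\}$ to this integral is bounded uniformly in $x$: it vanishes for $|x|>R+1$, and it never exceeds the locally bounded function $M_1\phi(x)-\phi(x)$. The contribution of $\{|y|>R\}$ is at most $\int\log(1/[x,y])\,d\sigma'(y)\leq\eta\eps\ell(x)-u_{\sigma'}(x)$. Thus
\begin{equation}\label{m3}
\frac1N\log r_i\geq\frac1\eta u_{\sigma'}(x)-\eps\ell(x)-C.
\end{equation}
Combining \eqref{key} with \eqref{m1}--\eqref{m3} and $\ell(x_i)\leq\ell(x)+1$, we find that for large $N$
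\begin{equation}\label{m4}
U\geq\psi-2\eps\ell-C\qquad\text{on }\Gamma_1\cup\dots\cup\Gamma_N.
\end{equation}

\emph{Step 2: the maximum principle.} By \eqref{circle}, there is $t=t_N\in[1,2]$ such that $U\geq-C$ on the circle $|x|=t$. On $\{|x|\geq t\}$ consider the upper semi-continuous function
\[
H(x)=\psi(x)-U(x)-2\eps\log|x|.
\]
It is subharmonic in $\{|x|>t\}\setminus\bigcup_i\Gamma_i$. On the boundary of this open set $H\leq C$, by \eqref{m4} and the choice of $t$. For fixed $N$ we have $U(x)=\log|x|+O(1)$ at infinity, so $H(x)\to-\infty$ there. Hence $H\leq C$ on $\{|x|\geq t\}$. For $|x|=s\geq2$ this gives
\[
\psi(x)\leq\int\theta_s\,d\mu^N+2\eps\log s+C,\qquad\theta_s(y)=\log(s+1+|y|)-\ell(y),
\]
with $C$ independent of $s$. The function $\theta_s$ extends continuously to $\s$ by $\theta_s(\infty)=0$. Letting $N\to\infty$, we obtain
\[
M_s\psi(0)\leq\int_\C\theta_s\,d\mu+2\eps\log s+C.
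\]
Now divide by $\log s$ and let $s\to\infty$. We use \eqref{slope} on the left, and dominated convergence on the right, where $0\leq\theta_s\leq\log(s+2)$. This yields $\sigma(\C)\leq\mu(\C)+2\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proposition}\label{LLN}
Almost surely, $\mu^N\to\mu^*$ in $\M_1(\s)$. Moreover, if $\sigma\neq0$, every minorant $(v,f)$ satisfies
\begin{equation}\label{orth}
v+f\leq\phi\qquad\sigma\text{-a.e.}
\end{equation}
\end{proposition}

\begin{proof}
Since $\M_1(\s)$ is compact, it suffices to identify an arbitrary limit point $\mu$. By \eqref{locbdd} there is a minorant of the form $(0,f)$. So if $\mu(\C)>0$, Lemma \ref{contact} shows that $c(\mu)<\infty$, and $u=u_\mu-c(\mu)$ belongs to $\LL_V$. In particular $\mu=\delta_\infty=\mu^*$ when $\LL_V$ is empty.

Assume now that $\LL_V$ is not empty. By Lemma \ref{mass}, it is enough to show that $\mu|_\C\leq\sigma$, and we may suppose $\mu(\C)>0$. Then $u\leq\phi$ everywhere. By Lemma \ref{contact} for the minorant $(\phi,0)$, the set $A=\{u=\phi\}$ carries $\mu|_\C$. We conclude with a theorem of de la Vall\'ee Poussin, whose short proof we recall (cf. \cite{S}). For $x\in A$ and $r>0$ we have $M_ru(x)-u(x)\leq M_r\phi(x)-\phi(x)$, that is,
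\[
\int_0^r\mu\big(B(x,t)\big)\frac{dt}t\leq\int_0^r\sigma\big(B(x,t)\big)\frac{dt}t<\infty.
\]
So $x$ is the center of arbitrarily small closed discs $B$ with $\mu(B)\leq\sigma(B)$. Let $O\subset\C$ be open. By the Vitali covering theorem for Radon measures \cite[Theorem 2.8]{M}, $\mu$-almost all of $A\cap O$ is covered by disjoint discs of this kind contained in $O$. Thus $\mu(O)\leq\sigma(O)$, and $\mu|_\C\leq\sigma$ by outer regularity.

Finally, \eqref{orth} follows from Lemma \ref{contact} with $\mu=\mu^*$, because $u_{\mu^*}-c(\mu^*)\leq\phi$.
\end{proof}

\subsection{The rate function}\label{ratesec}

For $f\in C(\s)$, the potential $V-\beta f$ again satisfies \eqref{ZN} and \eqref{locbdd}. We write $\phi_f=\phi_{V-\beta f}$ and $\mu_f=\mu^*_{V-\beta f}$. The classes $\LL_{V-\beta f}$ are either all empty or all nonempty. In the latter case
\begin{equation}\label{lip}
|\phi_f-\phi_g|\leq\sup|f-g|,\qquad f,g\in C(\s).
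\end{equation}
By \eqref{slope}, the mass $\mu_f(\C)$ does not depend on $f$. Since uniform convergence of subharmonic functions implies vague convergence of their Riesz measures, the map $f\mapsto\mu_f$ is continuous from $C(\s)$ to $\M_1(\s)$. Note also that $\widetilde{V-\beta f}=\widetilde V-\beta f$, as $f$ is almost constant near each point.

In the rest of this subsection we assume $\sigma\neq0$.

\begin{lemma}\label{local}
There is a sequence $(f_n)_n$ in $C^\infty(\s)$ such that $\widetilde Q=\sup_n(\phi_{f_n}+f_n)$ on $\C$. In particular $\widetilde Q$ is Borel, and $\widetilde Q=\phi$ $\sigma$-a.e.
\end{lemma}

\begin{proof}
The last assertion follows from the first and \eqref{orth}. By \eqref{lip}, any sequence which is dense in $C(\s)$ will do, provided that $\widetilde Q=\sup_{f\in C(\s)}(\phi_f+f)$. The inequality $\geq$ holds because $\widetilde Q-f\geq\phi_f$.

For the converse, let $u$ be subharmonic with $u\leq Q$ $\lambda$-a.e. near a point $x_0$. Replacing $u$ by $\max(u,\phi)$, we may assume that $u$ is locally bounded, so that its Riesz measure has no atoms. Choose a compact set $K\subset\C\setminus\{x_0\}$ with $\sigma(K)>0$. Let $\tau$ be the restriction of the Riesz measure of $u$ to a disc centered at $x_0$, so small that $\tau(\C)\leq\sigma(K)$. Let $\sigma_0\leq\sigma$ be the multiple of $\sigma|_K$ with the same mass as $\tau$. As $\mu^*-\sigma_0+\tau$ is a probability measure,
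\[
v=\phi+u_\tau-u_{\sigma_0}\in\LL.
\]
The function $u_{\sigma_0}\geq u_{\mu^*}-\ell$ is locally bounded, and $u_\tau-u_{\sigma_0}$ has a finite limit at infinity. Hence $v\leq\phi+C\leq Q+C$ $\lambda$-a.e.

Near $x_0$, the function $g=v-u$ is the sum of $\phi$ and a harmonic function, so it is finite and upper semi-continuous. Given $\eps>0$, we thus have $v\leq Q+g(x_0)+\eps$ $\lambda$-a.e. in a neighborhood of $x_0$. Using a cutoff function, we find $f\in C(\s)$ with $f(x_0)=-g(x_0)-\eps$ and $v+f\leq Q$ $\lambda$-a.e. on $\C$. Then $\phi_f\geq v$, whence $\phi_f(x_0)+f(x_0)\geq u(x_0)-\eps$.
\end{proof}

\begin{proposition}\label{rate}\
\begin{itemize}
\item[{\rm(a)}] $J_V$ is lower semi-continuous and strictly convex where it is finite. Its unique zero is $\mu^*$.
\item[{\rm(b)}] For $f\in C(\s)$, the function $\mu\mapsto\beta\int f\,d\mu-J_V(\mu)$ attains its maximum at $\mu_f$.
\end{itemize}
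\end{proposition}

\begin{proof}
(a) Both terms of \eqref{J} are nonnegative. The first one is strictly convex and vanishes only at $\mu^*$. The second one is affine, and vanishes at $\mu^*$ by Lemma \ref{local}. The same lemma shows that $\widetilde Q-\phi$ is the increasing limit of the functions
\[
\zeta_m=\max_{n\leq m}\,(\phi_{f_n}-\phi+f_n)\in\B.
\]
Let $\nu_n\to\nu$ with $J_V(\nu_n)$ bounded. Then $D(\nu_n-\mu^*)$ is bounded, and Lemma \ref{pairing} (b) gives
\[
\liminf_{n\to\infty}J_V(\nu_n)\geq\frac\beta2D(\nu-\mu^*)+\beta\int_\C\zeta_m\,d\nu.
\]
The right-hand side increases to $J_V(\nu)$ as $m\to\infty$.

(b) The function $h=\phi_f-\phi$ is bounded, and equals $u_{\mu_f}-u_{\mu^*}$ up to a constant. By Lemma \ref{pairing} (a), $D(\mu_f-\mu^*)<\infty$. Thus $D(\mu-\mu_f)$ and $D(\mu-\mu^*)$ are finite for the same measures $\mu$, and for these
\begin{equation}\label{shift}
\frac12D(\mu-\mu_f)=\frac12D(\mu-\mu^*)+\int_\C h\,d(\mu-\mu^*)+\frac12D(\mu_f-\mu^*).
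\end{equation}
Add $\int_\C(\widetilde Q-f-\phi_f)\,d\mu$ to both sides, and recall from \eqref{noatom} that $\mu(\{\infty\})=\mu^*(\{\infty\})$. We get a constant $C_f\in\R$ such that
\[
J_{V-\beta f}(\mu)=J_V(\mu)-\beta\int f\,d\mu+C_f,\qquad\mu\in\M_1(\s).
\]
By (a) applied to $V-\beta f$, the left-hand side is minimal at $\mu_f$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and of its corollaries}\label{proofsec}

We use the abstract G\"artner--Ellis theorem \cite[Corollary 4.6.14]{DZ}. It states that an exponentially tight family of laws on a locally convex Hausdorff space satisfies an LDP if its limiting logarithmic Laplace transform exists, is finite and is G\^ateaux differentiable. The rate function is then the Legendre transform of this limit.

\begin{proof}[Proof of Theorem \ref{main}]
(a), (b) The convergence is Proposition \ref{LLN}. The assertions on $J_V$ are trivial if $\sigma=0$. Otherwise they follow from Proposition \ref{rate} (a), the compactness of $\M_1(\s)$, \eqref{noatom}, and the fact that $\widetilde V=+\infty$ off $\Delta$.

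(c), (d) For $f\in C(\s)$, let
\[
\Lambda_N(f)=\frac1{N^2}\log\E\exp\Big(\beta N^2\int f\,d\mu^N\Big).
\]
For $g\in C(\s)$, the derivative of $t\mapsto\Lambda_N(f+tg)$ is the expectation of $\beta\int g\,d\mu^N$ for the gas with potential $V-\beta(f+tg)$. It is bounded by $\beta\sup|g|$, and it converges to $\beta\int g\,d\mu_{f+tg}$ by Proposition \ref{LLN}. Since $\Lambda_N(0)=0$, the limit $\Lambda=\lim_N\Lambda_N$ exists, is finite, and satisfies
\begin{equation}\label{Lambda}
\Lambda(f+sg)-\Lambda(f)=\beta\int_0^s\Big(\int g\,d\mu_{f+tg}\Big)dt,\qquad s\in\R.
\end{equation}
The integrand is continuous in $t$, so $\Lambda$ is G\^ateaux differentiable. We apply the G\"artner--Ellis theorem in the space of signed measures on $\s$ with the weak-$*$ topology. Exponential tightness is trivial, as $\M_1(\s)$ is compact. We obtain the LDP with rate function
\[
\mu\longmapsto\sup_{f\in C(\s)}\Big\{\beta\int f\,d\mu-\Lambda(f)\Big\}.
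\]

To identify it, put $\Psi(f)=\sup_\mu\{\beta\int f\,d\mu-J_V(\mu)\}$. This supremum is attained at $\mu_f$, by Proposition \ref{rate} (b) if $\sigma\neq0$, and because $\mu_f=\delta_\infty$ if $\sigma=0$. So the convex function $t\mapsto\Psi(tf)$ has the subgradient $\beta\int f\,d\mu_{tf}$ at each $t$, and it vanishes at $t=0$. Comparing with \eqref{Lambda} gives $\Psi=\Lambda$. As $J_V$ is convex and lower semi-continuous, Legendre duality \cite[Lemma 4.5.8]{DZ} shows that the rate function is $J_V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
If (ii) holds, then (iii) holds with $\tau=\mu^*$. If (iii) holds, then $\phi\geq u_\tau-C/\beta$, and \eqref{slope} gives (ii).

The topology of $\M_1(\Delta)$ is the one induced by $\M_1(\s)$, see \cite[Lemma 2.1]{H}. Under (ii), Theorem \ref{main} (a) shows that $J_V=+\infty$ outside $\M_1(\Delta)$. So the LDP restricts to $\M_1(\Delta)$, with the same compact level sets \cite[Lemma 4.1.5 (b)]{DZ}.

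Suppose that (ii) fails and that (i) holds with a rate function $I$. Every $\mu\in\M_1(\Delta)$ has $J_V(\mu)=+\infty$, so it has a closed neighborhood in $\M_1(\s)$ on which $J_V\geq1$. Theorem \ref{main} (c) and the lower bound in (i) then give $I(\mu)\geq1$. This contradicts the upper bound in (i) for the whole space.

Finally, assume \eqref{critical}. Choose $1\leq R_1<R_2<\cdots$ tending to infinity such that $Q(x)\geq(1-2^{-n})\log|x|$ for $|x|\geq R_n$. The function
\[
u(x)=\sum_{n\geq1}2^{-n}\log^+\frac{|x|}{R_n}
\]
belongs to $\LL$, and its Riesz measure $\tau$ has mass one. It vanishes for $|x|\leq R_1$, and $u(x)\leq(1-2^{-n})\log|x|\leq Q(x)$ for $R_n\leq|x|\leq R_{n+1}$. With \eqref{locbdd}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
(a) Here $\ell-C\in\LL_V$ for some $C$, so $\phi-\ell$ is bounded. Lemma \ref{pairing} (a) for the pair $(\mu^*,\omega)$ gives, as in \eqref{shift},
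\[
J_V(\mu)=\frac\beta2D(\mu-\omega)+\int(\widetilde V-\beta\ell)\,d\mu+\text{const},\qquad\mu\in\M_1(\Delta).
\]
By \eqref{energy} this is $I_{\widetilde V}(\mu)$ up to a constant, which is determined by $J_V(\mu^*)=0$.

(b) Constant functions show that $\widetilde V\geq V$. Conversely, let $u$ be subharmonic with $u\leq V$ a.e. near $x\in\Delta$, and $u(x)>-\infty$. If $\Delta=\C$, the sub-mean inequality gives $u(x)\leq V(x)$. If $\Delta=\R$, note that by scaling
\[
\frac1{2r}\int_{x-r}^{x+r}\log|t-y|\,dt\geq\log|x-y|-C,\qquad y\in\C,\quad r>0,
\]
with an absolute constant $C$. Fatou's lemma, applied in the Riesz decomposition of $u$, then yields $u(x)\leq\liminf_{r\to0}\frac1{2r}\int_{x-r}^{x+r}u(t)\,dt\leq V(x)$.
\end{proof}

\section{Sharpness}\label{sharp}

In this section $\lambda$ is the Lebesgue measure of $\Delta=\R$ or $\C$, and $\beta>0$ is arbitrary. We let $K\subset[1,2]$ be the triadic Cantor set and $\kappa$ its natural probability measure. Recall that $\lambda(K)=0$ and that the logarithmic potential of $\kappa$ is continuous.

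\subsection{Concerning the growth of the potential}

If $V$ is uniformly continuous, the existence of the gas is enough for the LDP on $\M_1(\Delta)$. Indeed, by Fubini's theorem \eqref{ZN} implies that $e^{\beta(N-1)\ell-NV}$ is integrable for all large $N$. By uniform continuity it is then bounded, and \eqref{critical} follows. For potentials which are only continuous, any proportion of the particles can escape.

\begin{proposition}\label{loss}
For every $m\in[0,1]$ there is a continuous $V\geq0$ on $\Delta$ which satisfies \eqref{ZN} and for which $\mu_V^*(\Delta)=m$.
\end{proposition}

\begin{proof}
The set $F=\bigcup_{n\geq0}2^nK$ is closed and $\lambda(F)=0$. Choose an open subset $G\supset F$ of $\Delta$ with $\int_Ge^{|x|}d\lambda<\infty$, and a continuous $g:\Delta\to[0,1]$ equal to $0$ on $F$ and to $1$ off $G$. Put
\[
V(x)=m\beta\ell(x)+g(x)|x|^2.
\]
Then $Z_N\leq\big(\int e^{\beta N\ell-NV}d\lambda\big)^N<\infty$. Since $m\ell\in\LL_V$, \eqref{slope} gives $\mu_V^*(\C)\geq m$.

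By Corollary \ref{classical} (b) we have $\beta\phi_V\leq V$ everywhere on $\Delta$, so $\phi_V\leq m\ell$ on $F$. Moreover $\int\log|x-y|\,d\kappa(x)\geq\log^+|y|-C$ for all $y\in\C$. By scaling and \eqref{jensen}, it follows that for $s=2^n$
\[
M_s\phi_V(0)-C\leq\int\phi_V(sx)\,d\kappa(x)\leq m\,\ell(2s).
\]
Now \eqref{slope} gives $\mu_V^*(\C)\leq m$.
\end{proof}

\subsection{Concerning the local lower bound}

One may ask whether \eqref{ZN} alone implies an LDP for every Borel potential. It does not.

\begin{proposition}
There is $V:\Delta\to\R$, continuous on $\Delta\setminus\{0\}$ and satisfying \eqref{ZN}, such that $\mu^N$ converges in probability to $\delta_0$ along one subsequence and to $\delta_\infty$ along another. Moreover $(\mu^N)_N$ satisfies no LDP, either on $\M_1(\Delta)$ or on $\M_1(\s)$.
\end{proposition}

\begin{proof}
For $n\geq1$, let $s_n=8^n$ if $n$ is even and $s_n=8^{-n}$ if $n$ is odd. The annuli $A_n=\{s_n/2<|x|<3s_n\}$ are disjoint, and the sets
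\[
\F_n=\big\{\mu\in\M_1(\s):\ \mu(A_n)\leq1-1/n\big\}
\]
are closed. Starting from $V_0(x)=|x|^2$ and $N_0=1$, we construct integers $N_n$ and potentials $V_n=V_{n-1}-d_ng_n$. Here $d_n>0$, and $g_n:\Delta\to[0,1]$ is continuous, supported in $A_n$ and equal to $1$ on $s_nK$. We write $W_{n,N}$ for the density in \eqref{density} associated with $V_n$, without its normalization.

Let $\kappa_n$ be the image of $\kappa$ under $x\mapsto s_nx$. Whatever $g_n$ is, every $\mu\in\F_n\cap\M_1(\Delta)$ satisfies
\[
I_{V_n}(\mu)-\min I_{V_n}\geq I_{V_n}(\mu)-I_{V_n}(\kappa_n)\geq\min I_{V_{n-1}}-I_{V_{n-1}}(\kappa_n)+\frac{d_n}n.
\]
We first choose $d_n$ so that the right-hand side is at least $2$. Since $\lambda(s_nK)=0$, we can next take the support of $g_n$ so close to $s_nK$ that
\begin{equation}\label{small}
\int(W_{n,N}-W_{n-1,N})\,d\lambda^{\otimes N}\leq2^{-n}e^{-N^2}\int W_{0,N}\,d\lambda^{\otimes N},\qquad N\leq N_{n-1}.
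\end{equation}
Finally, the LDP for $V_n$ provides $N_n>N_{n-1}$ such that, for the gas with potential $V_n$, the event $\{\mu^{N_n}\in\F_n\}$ has probability at most $e^{-N_n^2}$.

The decreasing limit $V=\lim_nV_n$ is finite, and continuous off the origin. By \eqref{small} and monotone convergence, it satisfies \eqref{ZN}, and its gas obeys
\[
\p_{N_n}\big(\mu^{N_n}\in\F_n\big)\leq2e^{-N_n^2},\qquad n\geq1.
\]
This gives the two limits, along odd and even $n$.

Any $\mu\in\M_1(\s)$ gives mass less than $2/3$ to some closed neighborhood $B$ of $0$ or of $\infty$. The set $\{\nu:\nu(B)<2/3\}$ is then an open neighborhood of $\mu$, contained in $\F_n$ for infinitely many $n$. A large deviation lower bound would thus force the rate function to be at least $1$ everywhere, which contradicts the upper bound for the whole space.
\end{proof}

\end{document}
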